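\documentclass[10pt]{amsart}
\usepackage{amssymb,geometry,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\GK}{\mathcal G_K}
\newcommand{\PG}{(\varphi,\Gamma_K)}
\newcommand{\gG}{\mathsf G}\newcommand{\gB}{\mathsf B}
\newcommand{\gT}{\mathsf T}\newcommand{\gH}{\mathsf H}
\newcommand{\gW}{\mathsf W}
\newcommand{\bG}{\mathbf G}\newcommand{\bB}{\mathbf B}
\newcommand{\bW}{\mathbf W}
\newcommand{\fg}{\mathfrak g}\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
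\newcommand{\fm}{\mathfrak m}\newcommand{\fs}{\mathfrak s}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\Xtri}{X_{\mathrm{tri}}(\rhobar)}
\newcommand{\Usep}{U^{\mathrm{sep}}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\Art}{\mathfrak A_L}
\newcommand{\invt}{[\tfrac1t]}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[The local model of the trianguline variety]
{A first-order proof of the local model\\ for the trianguline variety}
\author{Claude}
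\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conti, Moakher and Quast on the
local structure of the trianguline variety of a split reductive group, due
for $\GL_m$ to Breuil, Hellmann and Schraen. We obtain the smooth locus, the
Grothendieck--Springer local model and normality from tangent space
computations, without obstruction theory or non-abelian cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix an extension $K/\Qp$ of degree $d$, and a $p$-adic field $L$ for which
$\Sigma=\Hom_{\Qp}(K,L)$ has $d$ elements. Let $\gG\supset\gB\supset\gT$ be a
split connected reductive group over $\cO_L$, a Borel subgroup and a split
maximal torus, with Weyl group $\gW$. Given a continuous
$\rhobar\colon\GK\to\gG(k_L)$, let $\cX$ be the rigid generic fiber of its
framed deformation space. Let $\cT$ be the space of continuous characters
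$\delta$ of $\gT^\vee(K)$, and put $\delta_\mu=\delta\circ\mu^\vee$ for
$\mu\in X^*(\gT)$. Write $\chi$ for the cyclotomic character. One calls
$\delta$ \emph{$\gB$-regular} if, for every positive root $\alpha$, neither
$\delta_\alpha$ nor $\chi^{-1}\delta_\alpha$ is algebraic. The
\emph{trianguline variety} $\Xtri\subset\cX\times\cT$ is the reduced Zariski
closure of the points $(\rho,\delta)$ for which $\delta$ is $\gB$-regular and
$\rho$ is trianguline of parameter $\delta$. We set
\[ n=\dim\gG+d\dim\gB. \]

For $\GL_m$, the local geometry of $\Xtri$ was determined by Breuil, Hellmann
and Schraen \cite{BHS17a,BHS19}; see \cite{Wu,Qian} for more general weights.
Building on de Daruvar's thesis \cite{dD}, Conti, Moakher and Quast
\cite{CMQ} treated arbitrary $\gG$. We reprove their main result, the local
model \cite[Theorem D]{CMQ}, together with \cite[Theorems B and C]{CMQ}.

\subsection*{Regularity conditions}
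For characters of $K^\times$, write $\eta\ge\eta'$ if
$\eta/\eta'=z^{\mathbf k}:=\prod_\tau\tau(z)^{k_\tau}$ with all $k_\tau\ge0$.
We call $\delta$
\begin{itemize}
\item \emph{weakly regular} if no positive root satisfies $\delta_\alpha\ge1$
or $\delta_\alpha\ge\chi$;
\item \emph{separated} if for each $v\ne1$ in $\gW$ some dominant $\lambda$
has $\delta_\lambda\not\ge\delta_{v\lambda}$;
\item \emph{strongly separated} if for each $v\ne1$ some dominant $\lambda$
has $\delta_\lambda/\delta_{v\lambda}$ non-algebraic.
\end{itemize}
The first two conditions are Zariski open. The $\Lambda$-regular and
$r$-regular parameters of \cite{CMQ} are separated, and those for which the
local model is proved there are $\gB$-regular and strongly separated.
Section~\ref{sec:hyp} makes this comparison, and shows that neither of the
last two conditions can be omitted.

\subsection*{The smooth locus and the boundary}
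Let $\Usep$ be the set of $(\rho,\delta)$ such that $\delta$ is weakly regular
and separated, and $\rho$ is trianguline of parameter $\delta$.

\begin{maintheorem}[{cf. \cite[Theorem B]{CMQ}}]\label{thmA}
The variety $\Xtri$ is equidimensional of dimension $n$. It contains $\Usep$
as a smooth, Zariski open and Zariski dense subspace, and $\Usep\to\cT$ is
smooth. Over $\Usep$, the space of rigidified triangulations is a
$\gT$-torsor.
\end{maintheorem}

\begin{maintheorem}[{cf. \cite[Theorem C]{CMQ}}]\label{thmB}
For each $(\rho,\delta)\in\Xtri$, the representation $\rho$ is trianguline
with a parameter $\delta'$ that differs from $\delta$ by an algebraic
character.
\end{maintheorem}

\subsection*{The local model}
Put $\bG=\gG^\Sigma$, $\bB=\gB^\Sigma$, $\bW=\gW^\Sigma$, and
\[ X=\{(g_1\bB,g_2\bB,N)\in\bG/\bB\times\bG/\bB\times\fg^\Sigma\mid
\Ad(g_i^{-1})N\in\fb^\Sigma\text{ for }i=1,2\}. \]
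For $w\in\bW$, let $X^w$ be the reduced closure of the locus $V^w$ where
$g_1^{-1}g_2\in\bB w\bB$.

\begin{maintheorem}[{cf. \cite[Theorem D]{CMQ}}]\label{thmC}
Let $x=(\rho,\delta)$ be an $L$-point of $\Xtri$ with $\delta$ locally
algebraic, $\gB$-regular and strongly separated. Assume that the antidominant
Hodge--Tate cocharacter $h$ of $\rho$ is regular. Then $\wt(\delta)=w(h)$ for a
unique $w\in\bW$, the point $x_\pdR$ of \S\ref{sec:map} lies on $X^w$, and
\[ \widehat\cO_{\Xtri,x}[[v_1,\dots,v_{\dim\bG}]]\cong
\widehat\cO_{X^w,x_\pdR}[[u_1,\dots,u_n]]. \]
Hence $\widehat\cO_{\Xtri,x}$ is a normal Cohen--Macaulay domain of dimension
$n$. It pro-represents the $w$-component $F^w$ of the functor of deformations
of $\rho$ with a triangulation after inverting $t$.
\end{maintheorem}

\subsection*{Proof of Theorem C}
The proofs in \cite{BHS19,CMQ} first show that a deformation functor is
formally smooth over $X$. This is a lifting problem over arbitrary Artinian
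rings, with a prescribed $B_{\mathrm{dR}}$-representation. For general $\gG$
it is solved by a non-abelian obstruction theory and an induction on the
unipotent radical. The functor is then compared with $\Xtri$ by means of a
moduli space of $\gB$-$\PG$-modules, its admissible locus, and a sequence of
blow-ups.

We need none of these steps. The completed local ring of $X^w$ is a domain. So
a morphism to it is formally smooth as soon as the tangent space of its fiber
has dimension at most the difference of the two Krull dimensions. This bound
is a linear computation (Proposition~\ref{prop:bound}). The dimension of
$\Xtri$ and its map to $X^w$ both come from one space $Z$, projective over
$\cX\times\cT$, which classifies possibly unsaturated Pl\"ucker data.

Several ideas are borrowed. The space $Z$ is a version of Drinfeld's
compactification, considered for $\GL_m$ in \cite[\S5.3]{EGH}, and a relative
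of Kisin's finite slope space \cite{Kis}. Pl\"ucker data were applied to
triangulations in \cite{dD,CMQ}. The map to $X$, the use of Sen polynomials to
find $w$, and the argument for Lemma~\ref{lem:surj} follow \cite{BHS19}.
Proposition~\ref{prop:smooth} uses an elementary case of $T^1$-lifting
\cite{Kaw}. Comparing a tangent bound with a known dimension is a familiar way
to prove that eigenvarieties are smooth \cite{BC,BHS17b}; what we add is its
use relative to the singular base $X^w$. No result of \cite{CMQ} is used. From
\cite{BHS19} the proofs use only the geometry of $X^w$ and the linear facts
listed in \S\ref{sec:rem}.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:Z}
constructs $Z$ and proves Theorems~\ref{thmA} and~\ref{thmB}.
Section~\ref{sec:model} proves Theorem~\ref{thmC}. Section~\ref{sec:hyp}
discusses the hypotheses.

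\smallskip
\noindent\textbf{Notation.}
\begin{enumerate}
\item $\fg,\fb,\fu,\ft$ are the Lie algebras of $\gG$, $\gB$, its unipotent
radical, and $\gT$. The irreducible representation of highest weight $\lambda$
is $V_\lambda$, with highest weight line $V_\lambda^\lambda$.
\item $\Art$ is the category of local Artinian $L$-algebras with residue field
$L$, and $\eps^2=0$. When studying a point we enlarge $L$ to make it rational.
``Trianguline'' also allows a finite extension of scalars.
\item $\cR_A$ is the Robba ring of $K$ over an affinoid algebra $A$. A
\emph{module} over $\cR_A$ or $\cR_A\invt$ is a $\PG$-module, and $H^i$ is its
cohomology. We write $D_A=\Drig(\rho_A)$ and $D=\Drig(\rho)$.
\item $\wt(\delta)\in\ft^\Sigma$ is defined by
$\mu(\wt(\delta))=(\wt_\tau(\delta_\mu))_\tau$. The weight of $\chi$ is $1$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reminders}\label{sec:rem}
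We use the following published results.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} \emph{Cohomology} (\cite{Liu}, \cite[Theorems 4.4.3, 4.4.5,
Proposition 6.2.8]{KPX}). The cohomology of a module $E$ over $\cR_A$ is
computed, compatibly with affinoid base change, by a complex of finite
projective $A$-modules in degrees $0,1,2$. The group $H^1(E)$ classifies
extensions of $\cR_A$ by $E$, and the exact tensor functor $\Drig$ preserves
cohomology. Over $L$ the Euler characteristic is $-d\operatorname{rank}E$;
moreover $H^0(\cR_L(\eta))\ne0$ only if $1\ge\eta$, and $H^2(\cR_L(\eta))\ne0$
only if $\eta\ge\chi$. Finally $H^0(\cR_A)=A$ and $H^0(\cR_L\invt)=L$.

\item\label{R2} \emph{Rank one} (\cite[Corollary 6.2.9, Theorem 6.2.14]{KPX},
\cite[Lemma 3.3.4]{BHS19}). A rank one module is $\cR_A(\eta)\otimes_A\cL$,
with $\cL$ invertible and $\eta$ unique. The ring $\cR_L$ is a finite product
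of B\'ezout domains, in which $(t)=\prod_\tau(t_\tau)$. The nonzero submodules
of $\cR_L(\eta)$ are the $t^{\mathbf k}\cR_L(\eta)\cong\cR_L(\eta z^{\mathbf k})$,
where $t^{\mathbf k}=\prod t_\tau^{k_\tau}$ and $k_\tau\ge0$. For $A\in\Art$,
an isomorphism $\cR_A(\eta)\invt\cong\cR_A(\eta')\invt$ forces $\eta/\eta'$ to
be algebraic.

\item\label{R3} \emph{Almost de Rham modules} (\cite{Fon},
\cite[\S\S3.1--3.3 and proof of Lemma 3.7.5]{BHS19}). Let $A\in\Art$. Call $E$
\emph{integral} if $E\otimes_AL$ has integer Sen weights. Then
$\DD(E):=D_\pdR(W_{\mathrm{dR}}(E\invt))$ is a free $A\otimes_{\Qp}K$-module of
the same rank as $E$, with a nilpotent operator $\nu$ and a $\nu$-stable
filtration with projective graded pieces. The functor $\DD$ commutes with
tensor products and base change, and is exact on each $\mathrm{Fil}^i$. Without
its filtration, it is an exact tensor functor on modules over $\cR_A\invt$ that
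have an integral $\cR_L$-lattice. The Sen polynomial of $E$ is
$\prod_i\det(S+i-\nu\mid\mathrm{gr}^i)$. Thus for $\cR_A(\eta)$, with
$\bar\eta=\eta\bmod\fm_A$, the filtration jumps at $-\wt(\bar\eta)$ and
$\nu=\wt(\eta)-\wt(\bar\eta)$. Sen polynomials vary analytically in families
\cite[Definition 6.2.11]{KPX}.

\item\label{R4} \emph{$B$-pairs} (\cite[\S2.1]{Nak09},
\cite[Theorem 5.11]{Nak13}, \cite[Lemma 3.2.2]{BHS19}). Let $(W_e,W^+)$ be the
$B$-pair of a module $E$ over $\cR_L$, and $W=W^+\invt$. The $B$-pair of $t^jE$
is $(W_e,t^jW^+)$. There is an exact sequence, compatible with extension
classes,
\[ H^1(E)\to H^1(\GK,W_e)\oplus H^1(\GK,W^+)\to H^1(\GK,W)\to H^2(E). \]
The functor $D_\pdR$ is an exact equivalence from
$L\otimes B_{\mathrm{dR}}^+$-representations with integer Sen weights to
filtered free $L\otimes K$-modules with a nilpotent operator preserving the
filtration.

\item\label{R5} \emph{The variety $X^w$} (\cite[Theorem 2.2.1]{BR},
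\cite[\S2.2, Theorem 2.3.6]{BHS19}). It is irreducible of dimension
$\dim\bG$, normal and Cohen--Macaulay.
\end{enumerate}

\subsection{Triangulations and Pl\"ucker data}
For a linear algebraic group $\gH$, an \emph{$\gH$-module} is an exact tensor
functor from $\Rep_L(\gH)$ to modules. A \emph{triangulation} of a $\gG$-module
$D$ is a reduction $P$ to $\gB$, that is, a $\PG$-invariant section of the flag
bundle $D/\gB$. Over $\cR_A$, its \emph{parameter} $\delta$ is given by
$P(\mu)\cong\cR_A(\delta_\mu)\otimes\cL_\mu$ for $\mu\in X^*(\gT)$. A
\emph{rigidification} is an isomorphism $\cR_A(\delta)\cong P\times^\gB\gT$.

Fix a finite set $\Theta$ generating the monoid of dominant weights. It also
generates the group $X^*(\gT)$. The lines $V^\lambda_\lambda$ define a closed
immersion $\gG/\gB\hookrightarrow\prod_{\lambda\in\Theta}\mathbb P(V_\lambda)$.
Its equations of multidegree $m=(m_\lambda)$ form a representation $I_m$, and
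evaluation is a $\gG$-map $q_m\colon\bigotimes V_\lambda^{\otimes m_\lambda}\to
I_m^\vee$. So a triangulation is the same as a family of stable line subbundles
$\ell_\lambda=P(V_\lambda^\lambda)\subset D(V_\lambda)$, $\lambda\in\Theta$,
satisfying the \emph{Pl\"ucker relations}
$D(q_m)(\bigotimes\ell_\lambda^{\otimes m_\lambda})=0$. Tensor functors preserve
these relations.

\subsection{First-order twists}\label{sec:twist}
Let $P$ be an $\gH$-module over $\cR_A$, and put $E=P(\operatorname{Lie}\gH)$,
which acts on every $P(V)$. Let $0\to E\to\widetilde E\to\cR_A\to0$ be an
extension, with projection $a\mapsto\bar a$. The \emph{twist}
\[ P^{\widetilde E}(V)=\big(\widetilde E\otimes P(V)\oplus\eps P(V)\big)\big/
\langle a\otimes v-\eps\,av: a\in E\rangle \]
is a deformation of $P$ to $A[\eps]$. Here $\eps[a\otimes v]=\eps\bar av$, and
the tensor structure sends $[a\otimes v]\otimes[b\otimes v']$ to
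$[\bar ba\otimes v\otimes v']+\eps\,v\otimes(\bar ab-\bar ba)v'$. Indeed, each
$e\in\widetilde E$ with $\bar e=1$ gives a tensor isomorphism of the underlying
bundles
\[ \iota_e\colon P(V)[\eps]\xrightarrow{\sim}P^{\widetilde E}(V),\qquad
v+\eps v'\mapsto[e\otimes v]+\eps v', \]
under which $\gamma\in\{\varphi\}\cup\Gamma_K$ acts as
$(1+\eps(\gamma e-e))\gamma$.

The same definition makes sense for Galois representations and for filtered
modules with an operator $\nu$. It uses only tensor products and pushouts, so it
commutes with $\Drig$ and $\DD$. For Galois representations it turns $\rho$ into
$(1+\eps c)\rho$, where $c$ is a cocycle of $\widetilde E$. For filtered modules,
$\iota_e$ identifies the new operator with $\nu+\eps\,\nu(e)$, and it is a
filtered isomorphism if $e\in\mathrm{Fil}^0$.

\section{The space of Pl\"ucker data}\label{sec:Z}

\subsection{Definition}
\begin{definition}
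For an affinoid algebra $A$, let $Z(A)$ be the set of isomorphism classes of
triples $(\rho,\delta,s)$, where $(\rho,\delta)\in(\cX\times\cT)(A)$ and $s$ is a
family of morphisms
\[ s_\lambda\colon\cR_A(\delta_\lambda)\otimes_A\cL_\lambda\longrightarrow
D(V_\lambda)\qquad(\lambda\in\Theta,\ \cL_\lambda\text{ invertible}) \]
that are nonzero at every point of $\Sp A$ and satisfy the Pl\"ucker relations.
Let $Z^\circ\subset Z$ be the locus of points where $\delta$ is weakly regular
and every $s_\lambda$ has saturated image.
\end{definition}

\begin{proposition}\label{prop:Z}
The functor $Z$ is a rigid space, and $\pi\colon Z\to\cX\times\cT$ is projective
over each affinoid. The locus $Z^\circ$ is Zariski open. It classifies
representations $\rho$ with a triangulation of weakly regular parameter.
\end{proposition}

\begin{proof}
Work over an affinoid $\Sp A_0\subset\cX\times\cT$, and put
$E_\lambda=D(V_\lambda)(\delta_\lambda^{-1})$. Take a complex $C^\bullet$ for
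$E_\lambda$ as in \ref{R1}, and let $Q_\lambda$ be the cokernel of
$(C^1)^\vee\to(C^0)^\vee$. Morphisms $s_\lambda$ over $A$ correspond to linear
maps $Q_\lambda\otimes A\to\cL_\lambda^{-1}$, and those that are nonzero at every
point correspond to surjections. So they are classified by
$\operatorname{Proj}\operatorname{Sym}Q_\lambda$. Each Pl\"ucker relation asks for
certain elements of $\cR_A$ to vanish. This is a closed condition, defined by
their Laurent coefficients. The resulting spaces glue by their universal
property.

By \ref{R2}, $s_\lambda$ is unsaturated at a point exactly when it lies in
$H^0(t_\tau E_\lambda)$ for some $\tau$. This locus is the image of the projective
space attached in the same way to $t_\tau E_\lambda$, so it is closed.

Suppose that $s_\lambda$ is saturated at all points of $\Sp A$, and descend it to
the product of $\Sp A$ with a half-open annulus. In each fiber its zero locus is
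empty near the boundary and is compatible with pullback by $\varphi$, so it is
empty. As the product is quasi-Stein, the dual of $s_\lambda$ is surjective. Thus
the images of the $s_\lambda$ are line subbundles and define a triangulation. Its
parameter is $\delta$, since $\Theta$ generates $X^*(\gT)$. The converse follows
from \ref{R2} and $H^0(\cR_A)=A$.
\end{proof}

Let $y=(\rho,\delta,s)\in Z(L)$. By \ref{R2}, the image of $s_\lambda$ is
$t^{\mathbf k_\lambda}\ell_\lambda$ for a line subbundle $\ell_\lambda$. The
$\ell_\lambda$ still satisfy the Pl\"ucker relations, so they define a
triangulation $P$ of $D$, the \emph{saturation} of $y$. Its parameter $\delta'$
satisfies
\begin{equation}\label{eq:sat}
\delta_\lambda\ge\delta'_\lambda\quad\text{for all dominant }\lambda.
\end{equation}
In particular $\delta/\delta'$ is algebraic. If $\delta$ is $\gB$-regular then so
is $\delta'$, and $y'=(\rho,P)$ is a point of $Z^\circ$.

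\subsection{Smoothness}
\begin{lemma}\label{lem:tangent}
Let $A\in\Art$ and $(\rho_A,P_A)\in Z^\circ(A)$. The module $T_A$ of its lifts to
$A[\eps]$ fits into an exact sequence, natural in $A$,
\[ 0\to H^0(P_A(\fb))\to\fg\otimes A\to T_A\to H^1(P_A(\fb))\to0. \]
A lift mapping to the class of $\widetilde E$ has triangulation
$P_A^{\widetilde E}$. A lift is determined by its Galois representation.
\end{lemma}

\begin{proof}
A lift of $\rho_A$ is a cocycle $c\in Z^1(\GK,\fg\otimes A)$, and its
$\gG$-module is the twist of $D_A$ by the corresponding extension $\widetilde E$
of $\cR_A$ by $D_A(\fg)$. Let $\sigma$ be the section of the flag bundle given by
$P_A$. Through $\iota_e$, its lifts are the sections $(1+\eps u)\sigma$ with
$u\in P_A(\fg/\fb)$. Such a lift is invariant if and only if $e+u$ is invariant
in $\widetilde E/P_A(\fb)$. By weak regularity and d\'evissage,
$H^0(P_A(\fg/\fb))=0$. Hence there is at most one invariant lift, and
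\[ T_A=\ker\big(Z^1(\GK,\fg\otimes A)\to H^1(P_A(\fg/\fb))\big). \]
The long exact sequence of $0\to P_A(\fb)\to D_A(\fg)\to P_A(\fg/\fb)\to0$ gives
the first assertion. The second follows from the uniqueness of the invariant
lift.
\end{proof}

\begin{proposition}\label{prop:smooth}
The space $Z^\circ$ is smooth of dimension $n$, and $Z^\circ\to\cT$ is smooth.
\end{proposition}

\begin{proof}
Let $(\rho,P)\in Z^\circ(L)$. Weak regularity gives $H^2(P(\fu))=H^2(P(\fb))=0$.
By Lemma~\ref{lem:tangent} and the Euler characteristic formula, $\dim T_L=n$.
For every deformation to $A\in\Art$, the vanishing of $H^2$ makes
$H^1(P_A(\fb))\to H^1(P(\fb))$ surjective, and hence also $T_A\to T_L$.

Write the completed local ring as $\cO=L[[x_1,\dots,x_n]]/J$ with
$J\subset(x)^2$. Suppose that $J\ne0$, choose $0\ne f\in J$ of minimal order $a$,
and put $A=L[[x]]/(x)^a$. Since $T_A=\operatorname{Der}_L(\cO,A)$ surjects onto
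$T_L$, there are derivations $\partial_i\colon\cO\to A$ whose matrix
$(\partial_ix_j)$ is invertible. From $\partial_if=0$ we get
$\partial f/\partial x_j\in(x)^a$ for all $j$, which is impossible in
characteristic $0$. So $J=0$.

Finally, the tangent map to $\cT$ is $T_L\to H^1(P(\fb))\to H^1(P(\ft))$. It is
onto because $H^2(P(\fu))=0$.
\end{proof}

Let $Y$ be the reduced Zariski closure of $Z^\circ$ in $Z$. It is a union of
irreducible components of $Z$, all of dimension $n$. Call a point of $Z^\circ$
\emph{generic} if $\wt_\tau(\delta_\mu)\notin\mathbb Z$ for all $\tau$ and all
$\mu\ne0$. Its parameter is then $\gB$-regular and strongly separated. The weight
map on $Z^\circ$ is smooth, hence open on points over any finite extension of
$L$, and countably many hyperplanes cannot cover a nonempty open set. So
\emph{generic points are Zariski dense in $Y$}. As $\pi$ is proper, it follows
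that
\begin{equation}\label{eq:image}
\Xtri=\pi(Y).
\end{equation}
Together with \eqref{eq:sat}, this proves Theorem~\ref{thmB}.

\subsection{The fibers of $\pi$}
Let $y=(\rho,\delta,s)\in Z(L)$ have saturation $P$. For $A\in\Art$, let $F(A)$
be the set of pairs $(\rho_A,\sigma_A)$, where $\rho_A$ lifts $\rho$ and
$\sigma_A$ is a triangulation of $D_A\invt$ lifting $P\invt$. This is the functor
$X_{\rho,\mathcal M^\triangle}$ of \cite{CMQ}. Taking the images of the
$s_\lambda\invt$ defines a map $\widehat Z_y\to F$.

\begin{lemma}\label{lem:rigid}
If $\delta$ is $\gB$-regular, then $F$ is pro-representable, and
$\widehat Z_y\to F\to\widehat\cX_\rho$ are closed immersions.
\end{lemma}

\begin{proof}
Since $\cR_A\invt=\cR_L\invt\otimes_LA$, the functor $F$ commutes with fiber
products. By Schlessinger's criterion it is enough to show that both maps are
injective on tangent spaces. As in Lemma~\ref{lem:tangent}, the kernel of the
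second is $H^0(P(\fg/\fb)\invt)$, which vanishes since no $\delta_\alpha$ is
algebraic. For a vector in the kernel of the first, $s_{\lambda,\eps}$ identifies
$\cR_{L[\eps]}(\delta_{\lambda,\eps})\invt$ with the constant module
$\ell_\lambda\invt\otimes L[\eps]$. So $\delta_{\lambda,\eps}$ is constant by
\ref{R2}, and $s_{\lambda,\eps}\in L[\eps]^\times s_\lambda$ by \ref{R1}. The
vector is therefore zero.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $x=(\rho,\delta)\in\Xtri$. Assume that (a) $x\in\Usep$, or (b) $\delta$ is
$\gB$-regular and strongly separated. Then $Y\to\Xtri$ is an isomorphism over a
neighborhood of $x$.
\end{proposition}

\begin{proof}
Let $y_1,y_2\in Z(L)$ lie over $x$, with $y_1\in Z^\circ$ in case (a). Let $P_i$
be their saturations, with parameters $\delta^i$. Choose a geometric point $\xi$
of $\Spec\cR_L\invt$, and let $v\in\gW$ be the relative position of the two flags
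at $\xi$.

For $\lambda$ dominant, filter $V_\lambda$ by $\gB$-subrepresentations with
one-dimensional quotients. Take the first step of the induced filtration of
$P_1(V_\lambda)$ that contains $P_2(V_\lambda^\lambda)$. This gives a nonzero map
$\cR_L(\delta^2_\lambda)\to\cR_L(\delta^1_\mu)$, where $\mu$ is the weight of that
step. By \ref{R2} it is nonzero at $\xi$. At $\xi$ the line
$P_2(V^\lambda_\lambda)$ is a $\gB$-translate of the weight line
$vV_\lambda^\lambda$, so $\mu=v\lambda$. Hence
\[ \delta_\lambda\ge\delta^2_\lambda\ge\delta^1_{v\lambda}
\quad\text{for all dominant }\lambda. \]
In case (a) we have $\delta^1=\delta$, and in case (b) $\delta^1/\delta$ is
algebraic. Either hypothesis forces $v=1$. Then
$P_1(V^\lambda_\lambda)=P_2(V^\lambda_\lambda)$ for all $\lambda$. Maps between
rank one modules are unique up to scalars, so $y_1=y_2$.

By Lemma~\ref{lem:tangent} or~\ref{lem:rigid}, $\pi$ is unramified at this point.
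So its fiber at $x$ is $\Sp k(x)$. Being projective, $\pi$ is a closed immersion
over a neighborhood of $x$. We conclude by \eqref{eq:image}, as $\Xtri$ is
reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:iso}, $\Usep$ is the complement of
$\pi(Y\setminus Z^\circ)$ in the separated locus of $\Xtri$. So it is Zariski
open, and it is isomorphic to the separated locus of $Z^\circ$. It is dense
because that locus contains the generic points. Proposition~\ref{prop:smooth} now
gives the dimension and both smoothness assertions. Rigidifications exist locally
by \ref{R2}, and form a $\gT$-torsor since $H^0(\cR_A)=A$.
\end{proof}

\section{The local model}\label{sec:model}

Let $x$ be as in Theorem~\ref{thmC}. Let $y\in Y(L)$ be the point above it, $P$
its saturation, and $y'=(\rho,P)\in Z^\circ$. The points $y$ and $y'$ have the
same functor $F$. By Lemma~\ref{lem:rigid}, it contains both
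$\widehat Y_y=\widehat{\Xtri}_x$ and the smooth formal scheme $\widehat Z_{y'}$.

\subsection{The map to $X$}\label{sec:map}
All the modules $P(V)$ are integral. The fiber functor $\DD\circ D$ is a
$\bG$-torsor over $L$. It is trivial, since it has the reduction $\DD\circ P$ to
$\bB$. Fix a trivialization. Let $F^\square(A)$ be the set of points of $F(A)$
together with a trivialization of $\DD\circ D_A$ lifting it. Then $F^\square\to F$
is a torsor under the formal completion of $\bG$. We write $\widehat Y^\square_y$
and $\widehat Z^\square_{y'}$ for its restrictions. A point of $F^\square(A)$
determines three objects.
\begin{itemize}
\item The operators $\nu$ define an element $N\in\fg^\Sigma\otimes A$.
\item The lines $\DD(\ell_\lambda)$ attached to $\sigma_A$ satisfy the Pl\"ucker
relations, and define a flag $g_1\bB$.
\item The filtration is split by a cocharacter \cite[Theorem 1.3]{Zie}, which is
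conjugate to a constant one because $H^1(\mathbb G_m,\fg)=0$. So it is the
translate, by some $g_2\in\bG(A)$, of the filtration in which the weight $\mu$ has
degree $-\langle\mu,h\rangle$. As $h$ is regular, the flag $g_2\bB$ is well
defined.
\end{itemize}
Both flags are preserved by $N$. We obtain a morphism
\[ f\colon F^\square\longrightarrow\widehat X_{x_\pdR}, \]
equivariant for changes of trivialization, where $x_\pdR$ is the image of the
closed point. For $w\in\bW$, put $F^{\square,w}=F^\square\times_XX^w$, and let
$F^w$ be its image in $F$.

\subsection{The component}
Let $\kappa_i\in\ft^\Sigma$ be the image of $\Ad(g_i^{-1})N$. On $V^v$ we have
$\kappa_1=v(\kappa_2)$, as one sees by taking $(g_1,g_2)=(1,v)$.

\begin{lemma}[{cf. \cite[Lemma 3.7.4]{BHS19}}]\label{lem:comp}
There is a unique $w\in\bW$ with $\wt(\delta)=w(h)$, and
$\widehat Y_y^\square\subset F^{\square,w}$.
\end{lemma}

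\begin{proof}
Let $\cO^\square$ be the ring of $\widehat Y_y^\square$, which is reduced by
excellence. Let $\delta^u$ be the universal parameter on $Y$. For
$V\in\Rep_L(\gG)$, the Sen polynomial of $D(V)$ equals
$\det(S-\wt(\delta^u)\mid V)$ on $Z^\circ$, hence on $Y$. By \ref{R3}, over
$\cO^\square$ we get
\[ \kappa_1=\wt(\delta^u)-\wt(\delta),\qquad
\det(S-\wt(\delta)-\kappa_1\mid V)=\det(S-h-\kappa_2\mid V). \]
Let $\mathfrak p$ be a minimal prime of $\cO^\square$. Over a field of
characteristic $0$, these characteristic polynomials separate the $\gW$-orbits in
$\ft$. So $\wt(\delta)+\kappa_1=w(h+\kappa_2)$ modulo $\mathfrak p$, for some
$w\in\bW$. At the closed point this reads $\wt(\delta)=w(h)$, which determines $w$
because $h$ is regular. Hence $\kappa_1=w(\kappa_2)$ modulo $\mathfrak p$.

For each root $\alpha$, the function
$\wt_\tau(\delta^u_\alpha)-\wt_\tau(\delta_\alpha)$ is nonzero at all generic
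points. It is therefore a nonzerodivisor on $Y$, and in $\cO^\square$. So
$\kappa_1$ is regular over the residue field of $\mathfrak p$, and has trivial
stabilizer in $\bW$. The image of $\mathfrak p$ under $\Spec\cO^\square\to X$ lies
in some $V^v$, and $v(\kappa_2)=\kappa_1=w(\kappa_2)$ forces $v=w$. As
$\cO^\square$ is reduced, the map factors through $X^w$.
\end{proof}

\subsection{The tangent space of the fiber}
Write $x_\pdR=(g_1\bB,g_2\bB,N)$ and $E=P(\fb)$. Inside $\DD(D(\fg))=\fg^\Sigma$ we
have $\DD(E)=\Ad(g_1)\fb^\Sigma$ and $\mathrm{Fil}^0=\Ad(g_2)\fb^\Sigma$. So
$\fs=\mathrm{Fil}^0\DD(E)$ is the Lie algebra of the stabilizer of the two flags.

\begin{lemma}[{cf. \cite[Lemma 3.4.3]{BHS19}}]\label{lem:surj}
For each $\xi\in\fs$ there are an extension $\widetilde E$ of $\cR_L$ by $E$ and
an element $e\in\mathrm{Fil}^0\DD(\widetilde E)$ with $\bar e=1$ and $\nu(e)=\xi$.
\end{lemma}

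\begin{proof}
Use the notation of \ref{R4}. The equivalence stated there identifies
$H^1(\GK,W^+)$ with $\fs/\nu\fs$, by sending an extension to $\nu(e)$. So we must
show that $H^1(E)\to H^1(\GK,W^+)$ is onto. The same equivalence gives
$H^1(\GK,t^jW^+)=0$ for $j\gg0$, and $\gB$-regularity gives $H^2(t^jE)=0$. By the
exact sequence for $t^jE$, the map $H^1(\GK,W_e)\to H^1(\GK,W)$ is onto. The exact
sequence for $E$ then gives the claim.
\end{proof}

\begin{proposition}\label{prop:bound}
The kernel of the tangent map $df$ has dimension at most $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: the kernel is tangent to $\widehat Z^\square_{y'}$.}
Take a vector in the kernel, and $\lambda\in\Theta$. Let
$\ell_\eps\subset D_\eps(V_\lambda)\invt$ be its line, which lifts $\ell\invt$ for
$\ell=P(V^\lambda_\lambda)$. Put $M=\ell_\eps\cap D_\eps(V_\lambda)$, a saturated
submodule over $\cR_L$. By \ref{R2}, reduction modulo $\eps$ gives an exact
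sequence
\[ 0\to\eps\ell\to M\to t^{\mathbf k}\ell\to0 \]
for some $\mathbf k$. Now $\DD(M)$ is the line $\DD(\ell_\eps)$, with the
filtration induced from $\DD(D_\eps(V_\lambda))$. Both flags are constant, so
$\DD(M)=\DD(\ell)\otimes L[\eps]$ as filtered modules. Its quotient
$\DD(t^{\mathbf k}\ell)$ therefore has the same jumps as $\DD(\ell)$, and
$\mathbf k=0$. Thus a generator of $\ell$ lifts to a generator of $M$, and $M$ is a
line subbundle over $\cR_{L[\eps]}$. These lines form a triangulation of $D_\eps$
lifting $P$, as required.

\emph{Step 2: on $\widehat Z^\square_{y'}$, the map $df$ has rank at least
$\dim\bG$.}
Let $\xi\in\fs$, and take $\widetilde E$ and $e$ from Lemma~\ref{lem:surj}. By
Lemma~\ref{lem:tangent}, some tangent vector to $Z^\circ$ at $y'$ has triangulation
$P^{\widetilde E}$. Trivialize its image under $\DD$ by $\iota_e$. The first flag
is constant, because $\iota_e$ is functorial on $\Rep_L(\gB)$. The second is
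constant, because $e\in\mathrm{Fil}^0$. The operator is $N+\eps\xi$. So the image
of $df$ contains $0\oplus0\oplus\fs$. By equivariance, the projection of this image
to the tangent space of $\bG/\bB\times\bG/\bB$ contains the tangent space of the
orbit, which has dimension $\dim\bG-\dim\fs$. This proves the claim.

By Proposition~\ref{prop:smooth}, the tangent space of $\widehat Z^\square_{y'}$
has dimension $n+\dim\bG$. The two steps give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $R^w$ be the ring of $F^{\square,w}$. By Proposition~\ref{prop:bound}, it is
topologically generated by $n$ elements over $\widehat\cO_{X^w,x_\pdR}$. With
Lemma~\ref{lem:comp} and Proposition~\ref{prop:iso} we get surjections
\[ \widehat\cO_{X^w,x_\pdR}[[u_1,\dots,u_n]]\twoheadrightarrow R^w
\twoheadrightarrow\cO^\square\cong
\widehat\cO_{\Xtri,x}[[v_1,\dots,v_{\dim\bG}]]. \]
By \ref{R5} and excellence, the first ring is a normal Cohen--Macaulay domain of
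dimension $\dim\bG+n$. The last ring has the same dimension. So both maps are
isomorphisms. Normality and the Cohen--Macaulay property descend to
$\widehat\cO_{\Xtri,x}$, and forgetting the trivialization gives
$\widehat{\Xtri}_x=F^w$.
\end{proof}

\section{Comparison of the regularity conditions}\label{sec:hyp}

Let $\cT_{\mathrm{reg}}$ be the set of characters of $K^\times$ other than
$z^{-\mathbf k}$ and $\chi z^{\mathbf k}$ with $\mathbf k\in\mathbb Z_{\ge0}^\Sigma$.
Define $\cT_0$ in the same way with $\mathbf k\in\mathbb Z^\Sigma$. Let $\Lambda$ be
a finite set of dominant weights spanning $X^*(\gT^{\mathrm{der}})_{\mathbb Q}$. In
\cite{CMQ}, $\delta$ is \emph{$\Lambda$-regular} if
$\delta_{\mu-\lambda}\in\cT_{\mathrm{reg}}$ for all $\lambda\in\Lambda$ and all
weights $\mu\ne\lambda$ of $V_\lambda$. Let $r$ be a faithful representation, with
weights $\mu_1,\dots,\mu_m$ along a $\gB$-stable flag. An \emph{$r$-regular}
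parameter satisfies $\delta_{\mu_j-\mu_i}\in\cT_{\mathrm{reg}}$ for $i<j$. Replacing
$\cT_{\mathrm{reg}}$ by $\cT_0$ gives the sets $\cT_{0,\Lambda}$ and $\cT_{0,r}$.

\begin{lemma}
Parameters that are $\Lambda$-regular or $r$-regular are separated. Those in
$\cT_{0,\Lambda}$ or $\cT_{0,r}$ are strongly separated.
\end{lemma}

\begin{proof}
Let $v\ne1$. For $\Lambda$, take a lift to $X^*(\gT)$ of some $\lambda\in\Lambda$
moved by $v$. For $r$, let $i$ be minimal with $v\mu_i\ne\mu_i$, so that
$v\mu_i=\mu_j$ with $j>i$. Then $\lambda=\mu_1+\dots+\mu_i$ is dominant, being the
weight of a $\gB$-stable line in $\bigwedge^ir$, and $v\lambda-\lambda=\mu_j-\mu_i$.
\end{proof}

The proof of the local model in \cite{CMQ} assumes that $\delta$ is $\gB$-regular
(Theorem 4.13 there) and lies in $\cT_{0,\Lambda}$ or $\cT_{0,r}$ (Theorem 5.16
there). So Theorem~\ref{thmC} contains that result. The summary hypothesis (Reg) of
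\cite{CMQ} mentions only $\Lambda$- or $r$-regularity. The next two examples, with
$K=\Qp$, show that it has to be read as including both assumptions.

\begin{example}
Let $\gG=\GL_2$ and $x=(\chi\oplus1,(\chi,1))$. The parameter lies in
$\cT_{0,\Lambda}$ but is not $\gB$-regular. Since $\dim Z^1(\GK,\fb)=7$ and
$\dim H^2(\GK,\fb)=1$, every component of the space of upper triangular deformations
has dimension at least $6$. The locus $\delta_\alpha=\chi$ has dimension $5$, and
nearby points outside it are $\gB$-regular. So all nearby upper triangular
representations lie on $\Xtri$. The tangent space at $x$ then contains
$Z^1(\GK,\ft)$, $Z^1(\GK,\fu)$ and the conjugation by lower unipotent matrices. It
has dimension at least $4+3+1>7=n$. But both varieties $X^w$ are smooth for $\GL_2$.
\end{example}

\begin{example}
Let $\rho_1$ be crystalline with weights $0,1$ and Frobenius eigenvalues $\pm a$.
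Put $\rho=\rho_1\oplus\rho_1(3)$ and $b=p^{-3}a$. The refinements $\pm(a,-a,b,-b)$
give triangulations with weights $(1,0,4,3)$. Since $2143\preceq3412$,
\cite[Theorem 4.2.3]{BHS19} shows that both pairs
$\big(\rho,z^{(3,4,0,1)}\operatorname{unr}(\pm(a,-a,b,-b))\big)$ lie on the
trianguline variety of $\GL_4$. They have the same image $x$ for $\PGL_4$, and its
parameter $\delta$ is $\gB$-regular. It is also $\Lambda$-regular for every
$\Lambda$: for $0\ne\beta=\sum m_i\alpha_i$ with $m_i\ge0$, the smooth part of
$\delta_\beta$ is $\operatorname{unr}(\pm p^{3m_2})$, and if $m_2=0$ its weight is
$-m_1-m_3<0$. Passing to $\PGL_4$ maps $Z^\circ$ to $Z^\circ$, hence $Y$ to $Y$, so
$Y$ has two points over $x$. As $Y\to\Xtri$ is birational and finite near $x$, the
variety $\Xtri$ is not normal at $x$.
\end{example}

\begin{remark}
Our statements differ from those of \cite{CMQ} in two further details. First, the
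dimension $d(\dim\gG+\dim\gB)$ printed in Theorem D there belongs to an auxiliary
framed functor; by Theorem B there, that of $\Xtri$ is $n$. Second, for $K\ne\Qp$
the nontrivial algebraic characters $(\tau/\tau')^{m!}$ tend to $1$, so
$\gB$-regularity is not an open condition. This is why Theorem~\ref{thmA} uses weak
regularity. The loci $U^*_{\mathrm{tri}}(\rhobar)$ of \cite{CMQ} are the sets of
$\gB$-regular points in the open subspaces of $\Usep$ defined by $\Lambda$- or
$r$-regularity.
\end{remark}

\begin{thebibliography}{BHS17b}
\bibitem[BC09]{BC} J.~Bella\"iche, G.~Chenevier, \emph{Families of Galois
representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem[BR12]{BR} R.~Bezrukavnikov, S.~Riche, \emph{Affine braid group actions on
derived categories of Springer resolutions}, Ann. Sci. \'ENS 45 (2012).
\bibitem[BHS17a]{BHS17a} C.~Breuil, E.~Hellmann, B.~Schraen, \emph{Une
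interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. 367 (2017).
\bibitem[BHS17b]{BHS17b} C.~Breuil, E.~Hellmann, B.~Schraen, \emph{Smoothness and
classicality on eigenvarieties}, Invent. Math. 209 (2017).
\bibitem[BHS19]{BHS19} C.~Breuil, E.~Hellmann, B.~Schraen, \emph{A local model for
the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019), 299--412.
\bibitem[CMQ26]{CMQ} A.~Conti, M.~Moakher, J.~Quast, \emph{The trianguline variety
for reductive groups}, arXiv:2607.02215.
\bibitem[dD20]{dD} V.~de Daruvar, PhD thesis, 2020.
\bibitem[EGH22]{EGH} M.~Emerton, T.~Gee, E.~Hellmann, \emph{An introduction to the
categorical $p$-adic Langlands program}, arXiv:2210.01404.
\bibitem[Fon04]{Fon} J.-M.~Fontaine, \emph{Arithm\'etique des repr\'esentations
galoisiennes $p$-adiques}, Ast\'erisque 295 (2004).
\bibitem[Kaw92]{Kaw} Y.~Kawamata, \emph{Unobstructed deformations: a remark on a
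paper of Z.~Ran}, J. Algebraic Geom. 1 (1992).
\bibitem[KPX14]{KPX} K.~Kedlaya, J.~Pottharst, L.~Xiao, \emph{Cohomology of
arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Kis03]{Kis} M.~Kisin, \emph{Overconvergent modular forms and the
Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
\bibitem[Liu08]{Liu} R.~Liu, \emph{Cohomology and duality for
$(\varphi,\Gamma)$-modules over the Robba ring}, IMRN (2008).
\bibitem[Nak09]{Nak09} K.~Nakamura, \emph{Classification of two-dimensional split
trianguline representations of $p$-adic fields}, Compos. Math. 145 (2009).
\bibitem[Nak13]{Nak13} K.~Nakamura, \emph{Deformations of trianguline $B$-pairs and
Zariski density of two dimensional crystalline representations}, J. Math. Sci.
Univ. Tokyo 20 (2013).
\bibitem[Qia25]{Qian} L.~Qian, \emph{The local companion points conjecture},
arXiv:2510.00281.
\bibitem[Wu21]{Wu} Z.~Wu, \emph{Local models for the trianguline variety and
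partially classical families}, arXiv:2103.03823.
\bibitem[Zie15]{Zie} P.~Ziegler, \emph{Graded and filtered fiber functors on
Tannakian categories}, J. Inst. Math. Jussieu 14 (2015).
\end{thebibliography}

\end{document}
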